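\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{Moduli spaces of quiver representations over the real numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be the moduli space of stable representations of an acyclic quiver, for a generic stability condition, and let $M^\tau$ be its real locus. We construct an explicit complex of invariant polynomials that computes $H^*(M^\tau;\R)$. If every two vertices are joined by an arrow, we obtain a closed formula for the rational Betti numbers of $M^\tau$. This covers the Kronecker moduli spaces for every number of arrows and every coprime dimension vector. For these we also prove that the rational cohomology of $M^\tau$ is generated by Pontryagin classes exactly when its dimension is even.
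\end{abstract}

\section{Introduction}

Let $Q$ be a quiver with vertices $1,\dots,N$, with $m_{ij}\geq0$ arrows from $i$ to $j$ when $i<j$, and with no other arrows. Every acyclic quiver has this form. Fix a dimension vector $d\in\Z_{>0}^N$ and an integral linear form $\theta$ with $\theta(d)=0$. We take $\theta$ to be \emph{generic}: $\theta(e)\neq0$ for all integer vectors $0\leq e\leq d$ other than $0$ and $d$. In particular some $d_i$ is odd. A complex representation of dimension $d$ is stable if $\theta(\dim W)<0$ for all proper non-zero subrepresentations $W$. The stable representations have a smooth projective moduli space $M$ \cite{K}.

The basic example has two vertices, $m$ arrows, $d=(a,b)$ coprime and $\theta(e)=be_1-ae_2$. This is the \emph{Kronecker moduli space} $M(m;a,b)$. When non-empty it has dimension $mab-a^2-b^2+1$. It is a Grassmannian if $a=1$, and in general these spaces arise in the study of sheaves on the projective plane \cite{D}.

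The cohomology of $M$ is well understood.
\begin{enumerate}
\item Its Betti numbers are given by a closed formula, which Reineke \cite{R} derived from the Harder-Narasimhan stratification.
\item It is generated by Chern classes of the universal bundles \cite{ES,KW}.
\end{enumerate}

Complex conjugation of matrices defines an involution $\tau$ of $M$. The fixed set $M^\tau$ is a closed manifold that parametrizes stable real representations (see \cite{HS}). We ask for the analogues of (1) and (2) for $M^\tau$. With $\Z_2$ coefficients, Kirwan's method carries over to real quotients \cite{BH}. With rational coefficients it does not, because normal bundles may be non-orientable and Euler classes may vanish. The cases known to me are the real Grassmannians and flag manifolds (see \cite{T,CK}), iterated bundles of them, and $d=(1,\dots,1)$, where $M^\tau$ is a real toric manifold and \cite{ST,CP} apply.

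A \emph{composition} of $d$ is a sequence $\sigma=(d^1,\dots,d^n)$ of non-zero vectors in $\Z_{\geq0}^N$ with sum $d$. It is \emph{destabilizing} if $\theta(d^1+\dots+d^s)>0$ for $1\leq s<n$. The composition $(d)$ counts as destabilizing. Put
\begin{gather*}
|\sigma|=n-1,\qquad r(\sigma)=\sum_{i<j}m_{ij}\sum_{s'\leq s}d_i^sd_j^{s'},\qquad D=\sum_i\binom{d_i+1}{2}-1,\\
\epsilon_i^s=d_i-1+\sum_{j>i}m_{ij}\sum_{s'\leq s}d_j^{s'}+\sum_{j<i}m_{ji}\sum_{s'\geq s}d_j^{s'},\\
h(k,\epsilon)=\prod_{l=1}^{\lfloor k/2\rfloor}\frac{1}{1-t^{4l}}\cdot
\begin{cases}1&\text{if $\epsilon$ is even,}\\ t^k&\text{if $\epsilon$ is odd and $k$ is even,}\\ 0&\text{if $\epsilon$ and $k$ are odd.}\end{cases}
\end{gather*}
Form a word $w(\sigma)$ as follows: for $s=1,\dots,n$ in turn, list in decreasing order the vertices $i$ with $d_i^s$ odd. Now delete pairs of equal adjacent letters until none are left. If the resulting reduced word has $k$ letters and $\alpha$ ascents, put
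\begin{equation}\label{pi}
\pi(\sigma)=\tfrac12(|d|-k)+\alpha,\qquad\text{where } |d|=\textstyle\sum_id_i.
\end{equation}
Call $Q$ \emph{complete} if $m_{ij}\geq1$ for all $i<j$. Our main result is a real version of (1).

\begin{thm}\label{thm1}
If $Q$ is complete and $\theta$ is generic, then
$$P_t(M^\tau)=\sum_{\sigma\ \mathrm{destabilizing}}(-1)^{|\sigma|-\pi(\sigma)}\;t^{\,r(\sigma)+\pi(\sigma)-D}\prod_{s,i}h(d_i^s,\epsilon_i^s).$$
\end{thm}

Reineke's formula is a sum over the same compositions. The words have no counterpart there. For Kronecker moduli they play a small role. If $a+b$ is odd, then $\pi(\sigma)=(a+b-1)/2$ for all $\sigma$. If $a+b$ is even, then $\pi(\sigma)$ is $(a+b)/2$ or $(a+b)/2-1$, according as the reduced word begins with $1$ or with $2$.

For Kronecker moduli we also decide when the real version of (2) holds.

\begin{thm}\label{thm2}
Suppose $M=M(m;a,b)$ has real points. Then $H^*(M^\tau;\Q)$ is generated by the Pontryagin classes of the two universal bundles if and only if $\dim M^\tau$ is even, that is, if and only if $m$ is odd or $ab$ is even. In that case the cohomology lies in degrees divisible by four, and its total dimension is $\sum_k(-1)^kb_{2k}(M)$.
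\end{thm}

Both theorems rest on a statement that holds for every acyclic quiver. In \S\ref{topology} we define a complex $C$ of graded vector spaces with one summand for each destabilizing composition. The summands are spaces of polynomials on Lie algebras of orthogonal groups. The differential restricts a polynomial and multiplies it by a Pfaffian.

\begin{thm}\label{thm3}
For any acyclic $Q$ and generic $\theta$,
$$H^j(M^\tau;\R)\cong\bigoplus_iH^i(C)_{j+D-i},$$
where the subscript is the internal degree.
\end{thm}

For an arbitrary acyclic quiver this reduces each Betti number to finite linear algebra, but we do not obtain a closed formula. We also make no claim about torsion.

The strategy comes from Baird's work on vector bundles over a real curve \cite{B1,B2}. He works equivariantly for the real gauge group and describes the unstable part through real Harder-Narasimhan data. He then observes that, away from characteristic two, a stratum contributes nothing if a sign automorphism reverses its normal orientation, since its Thom space is acyclic. For the rank two bundles of \cite[\S5]{B2} this removes every unstable stratum. For quivers it produces the zeros of $h$, but many terms survive and cancel one another in part. To control this, we use all destabilizing flags in place of the canonical one, and we split the resulting complex according to reduced words. A depth estimate and a dual estimate then confine the cohomology of each piece to a single place.

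Three other ingredients have known sources. The Lagrange multiplier argument of \S\ref{strategy} follows Agrachev's treatment of quadratic maps (see \cite{AL}). A complex indexed by all destabilizing flags was used by Orlik \cite{O} for period domains. Depth arguments in equivariant cohomology go back to Atiyah \cite{A}.

The paper is arranged as follows. In \S\ref{strategy} we replace $M^\tau$ by a space of destabilizing flags. In \S\ref{topology} we compute its equivariant cohomology and prove Theorem \ref{thm3}. Theorems \ref{thm1} and \ref{thm2} are proved in \S\ref{words} and \S\ref{pontryagin}, and \S\ref{betti} contains examples.

\textbf{Notational conventions:} Cohomology has real coefficients unless others are shown, and $P_t$ is the Poincar\'e series. Let $K$ be a compact group, $A$ a locally compact semialgebraic $K$-space and $\chi:K\to\{\pm1\}$ a character. We write $A^+$ for the one-point compactification and $H^*_{K,c}(A;\chi)=H^*_K(A^+,\infty;\chi)$, where $\chi$ is regarded as a local system.

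\section{Basic strategy}\label{strategy}

Put
$$V=\bigoplus_{i<j}\Hom(\R^{d_i},\R^{d_j})^{m_{ij}},\qquad K=\prod_iO(d_i),\qquad S=H^*(BK).$$
For $v\in V\otimes\C$ let $\mu_i(v)=\sum v_x^*v_x-\sum v_yv_y^*$, where $x$ runs over the arrows leaving $i$ and $y$ over those entering $i$. By King \cite{K}, $M$ is the quotient of $\{v:\mu_i(v)=\theta_iI\text{ for all }i\}$ by $\prod_iU(d_i)$, and every stabilizer is the circle of common scalars. Let $X\subset V$ be the set of real solutions of these equations. It is compact.

\begin{lem}\label{realpoints}
We have $M^\tau=X/K$, with all stabilizers equal to $\{\pm1\}$. Hence $H^*(M^\tau)\cong H^*_K(X)$.
\end{lem}

\begin{proof}
Suppose $\bar v=u\cdot v$ with $u$ unitary. Then $\bar uu$ is a common scalar $c$, and conjugating gives $c=\bar c$. Taking determinants at a vertex with $d_i$ odd gives $c=1$. So $u$ is symmetric, and it has a symmetric unitary square root $y$. Since $\bar y=y^{-1}$, the point $y\cdot v$ is real. If $v$ and $u\cdot v$ are both real, then $\bar u^{-1}u$ is a scalar, so a scalar multiple of $u$ lies in $K$.
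\end{proof}

In the rest of this section $\theta$ may be any linear form with $\theta(d)=0$, including $\theta=0$.

Let $\p$ be the space of tuples $\xi=(\xi_i)$ of real symmetric $d_i\times d_i$ matrices, modulo multiples of $(I,\dots,I)$. It has dimension $D$, and its orientation character is $o=\prod_i\det_i^{d_i-1}$. For $\xi\in\p$ put
$$q_\xi(v)=\sum_i\tr(\mu_i(v)\xi_i),\qquad\theta(\xi)=\sum_i\theta_i\tr\xi_i.$$
Then $v\in X$ if and only if $q_\xi(v)=\theta(\xi)$ for all $\xi$.

Let $c_1>\dots>c_n$ be the eigenvalues of all the $\xi_i$ taken together. The dimension vectors of the eigenspaces form a composition, the \emph{type} of $\xi$. If $v_{s\to s'}$ is the component of $v$ from the $s$-th eigenspace to the $s'$-th, then
\begin{equation}\label{quad}
q_\xi(v)=\sum_{s,s'}(c_s-c_{s'})\,|v_{s\to s'}|^2.
\end{equation}
Let $V_\xi$ be the subspace where $v_{s\to s'}=0$ for $s<s'$. It consists of the representations that preserve the flag of eigenspaces. It is also the sum of the non-positive eigenspaces of $q_\xi$, so the condition $v\in V_\xi$ is closed in $V\times\p$.

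Identify a composition with its set of partial sums $e\neq0,d$. Compositions are then the simplices of a simplicial complex $\Delta$, with $(d)$ as the empty simplex. The simplex $\sigma$ has $|\sigma|$ vertices, and $\rho\subseteq\sigma$ means that $\sigma$ refines $\rho$. Let $\Delta^\theta$ be the full subcomplex on the vertices with $\theta(e)\geq0$. For generic $\theta$ it consists of the destabilizing compositions. For a subcomplex $\Gamma\subseteq\Delta$ define the closed set
$$Z(\Gamma)=\{(v,\xi)\in V\times\p:\ \text{the type of $\xi$ lies in $\Gamma$, and }v\in V_\xi\}.$$

Let $\Pi_e$ project each $\R^{d_i}$ onto its first $e_i$ coordinates. The elements $\xi=\sum_{e\in\sigma}t_e\Pi_e$ with all $t_e>0$ represent the $K$-orbits of type $\sigma$. They all have the same stabilizer $K_\sigma=\prod_{s,i}O(d_i^s)$ and the same space $V_\xi=V_\sigma$, of dimension $r(\sigma)$. So the part of $Z(\Delta)$ of type $\sigma$ is
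$$Z_\sigma\times(0,\infty)^\sigma,\qquad Z_\sigma=K\times_{K_\sigma}V_\sigma,$$
and on it $\theta(\xi)=\sum t_e\theta(e)$.

Call a space $A$ \emph{negligible} if $H^*_c(A)=0$. A product with a half-open interval is negligible. By the Leray spectral sequence, so is any space that admits a map with negligible fibres. A negligible $K$-space has $H^*_{K,c}(A;\chi)=0$ for all $\chi$. Therefore removing a negligible invariant open set does not change $H^*_{K,c}$.

\begin{prop}\label{multiplier}
Let $E=\{(v,\xi):q_\xi(v)\leq\theta(\xi)\}$. The closed subsets $X\times\p$ and $Z(\Delta^\theta)$ of $E$ have negligible complements. Consequently there is an isomorphism of $S$-modules
$$H^*_K(X)\cong H^{*+D}_{K,c}(Z(\Delta^\theta);o).$$
\end{prop}

\begin{proof}
The fibre of $E$ over a point $v\notin X$ is a closed half-space in $\p$, which is negligible. This proves the claim for $X\times\p$.

Next let $E'=\{(v,\xi):\theta(\xi)\geq0,\ v\in V_\xi\}$, a closed subset of $E$. Fix $\xi$ and write $v=v'+v''$ with $v'\in V_\xi$ and $v''\perp V_\xi$. Then $q_\xi(v)=q''(v'')-q'(v')$, with $q''$ positive definite and $q'\geq0$. Consider the fibre of $E\setminus E'$ over $\xi$.
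\begin{itemize}
\item If $\theta(\xi)\geq0$, fix $v'$. The allowed $v''$ satisfy $0<q''(v'')\leq\theta(\xi)+q'(v')$. They form a punctured closed ball or the empty set.
\item If $\theta(\xi)<0$, fix $v''$. The allowed $v'$ satisfy $q'(v')\geq c$ for a constant $c>0$. They form the product $\{q'=c\}\times[1,\infty)$.
\end{itemize}
These sets are negligible, so $E\setminus E'$ is negligible.

Finally, $E'\setminus Z(\Delta^\theta)$ is stratified by the pieces
$$Z_\sigma\times\Big\{t\in(0,\infty)^\sigma:\sum t_e\theta(e)\geq0\Big\},\qquad\sigma\notin\Delta^\theta.$$
Choose $e\in\sigma$ with $\theta(e)<0$. When the other coordinates are fixed, $t_e$ ranges over an interval $(0,c]$ or the empty set. So each piece is negligible. The last statement now follows from the Thom isomorphism for $X\times\p\to X$.
\end{proof}

\section{Topology of $Z(\Gamma)$}\label{topology}

In this section $Q$ is any acyclic quiver, $d$ is any dimension vector, and $\chi$ is any character of $K$.

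\subsection{A complex of invariant polynomials}

Put $C_\chi(\sigma)=H^*_{K_\sigma,c}(V_\sigma;\chi)$ and orient each $V_\sigma$. By the Thom isomorphism, $C_\chi(\sigma)$ consists of the products $fU_\sigma$. Here $U_\sigma$ is the Thom class, of degree $r(\sigma)$, and $f$ is a polynomial on the Lie algebra of $K_\sigma$ that transforms by the character $\chi\cdot\det V_\sigma$. Linear functions have degree two.

\begin{lem}\label{terms}
The module $C_\chi(\sigma)$ is either zero or free of rank one over $H^*(BK_\sigma)$. The latter is a polynomial ring in $\ell(\sigma)=\sum_{s,i}\lfloor d_i^s/2\rfloor$ variables and is finite over $S$. For $\chi=o$,
$$P_t(C_o(\sigma))=t^{r(\sigma)}\prod_{s,i}h(d_i^s,\epsilon_i^s).$$
\end{lem}

\begin{proof}
The $O(k)$-invariant polynomials are freely generated by the Pontryagin classes $p_1,\dots,p_{\lfloor k/2\rfloor}$. For even $k$, the polynomials that transform by $\det$ are the invariant multiples of the Pfaffian, which has degree $k$. For odd $k$ there are none, since $-I$ acts trivially on the Lie algebra and has determinant $-1$. This last case is the vanishing used in \cite[\S5]{B2}. Finiteness over $S$ holds for every closed subgroup of $K$.

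The orientation character of $\Hom(A,B)$ is $\det_A^{\dim B}\det_B^{\dim A}$. So $o\cdot\det V_\sigma$ restricts to $\det^{\epsilon_i^s}$ on $O(d_i^s)$, which gives the formula.
\end{proof}

If $\rho\subseteq\sigma$, then $K_\sigma\subseteq K_\rho$ and $V_\sigma\subseteq V_\rho$. Restriction is the $S$-linear map
\begin{equation}\label{res}
C_\chi(\rho)\to C_\chi(\sigma),\qquad fU_\rho\mapsto f\cdot \mathrm{Eul}(V_\rho/V_\sigma)\,U_\sigma,
\end{equation}
where $f$ is restricted and $\mathrm{Eul}$ is the normalized Pfaffian. For a subcomplex $\Gamma$ let
$$C^i_\chi(\Gamma)=\bigoplus_{\sigma\in\Gamma,\ |\sigma|=i}C_\chi(\sigma).$$
The differential is the sum of the maps (\ref{res}) with the usual simplicial signs. We call $i$ the \emph{level}. The differential raises the level by one and preserves the internal degree. The complex in Theorem \ref{thm3} is $C=C_o(\Delta^\theta)$.

\begin{prop}\label{formal}
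There is an isomorphism of graded $S$-modules
$$H^*_{K,c}(Z(\Gamma);\chi)\cong\bigoplus_iH^i(C_\chi(\Gamma))_{*-i}.$$
\end{prop}

\begin{proof}
The space $Z(\Gamma)$ is glued from the pieces $Z_\sigma\times[0,\infty)^\sigma$. The face $t_e=0$ is attached by the proper map $Z_\sigma\to Z_{\sigma\setminus e}$. So $Z(\Gamma)^+$ is the iterated mapping cone of the diagram $\sigma\mapsto Z_\sigma^+$. For any functorial model $\mathcal A$ of reduced equivariant cochains, its cohomology is therefore that of the total complex $\bigoplus_{\sigma\in\Gamma}\mathcal A(Z_\sigma^+)[-|\sigma|]$.

We use the Cartan model \cite{GS} of the pair of closed manifolds $(K\times_{K_\sigma}V_\sigma^+,\,K\times_{K_\sigma}\infty)$, with forms that transform by $\chi$. Restriction to the fibre over the identity coset is a quasi-isomorphism to the Cartan complex $\Omega(\sigma)$ of the $K_\sigma$-pair $(V_\sigma^+,\infty)$. It commutes with the maps of the diagram, so we may use the diagram $\sigma\mapsto\Omega(\sigma)$.

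For an oriented Euclidean space $W$, Mathai and Quillen \cite{MQ} give an explicit closed $SO(W)$-equivariant Thom form $U_W$ with these properties.
\begin{itemize}
\item Its coefficients are polynomials times a Gaussian, so it extends smoothly by zero to the sphere $W^+$.
\item An orientation-reversing isometry changes its sign.
\item On $\mathfrak{so}(W)\oplus\mathfrak{so}(W')$ we have $U_{W\oplus W'}=U_W\wedge U_{W'}$.
\item Its restriction to the origin is $\mathrm{Eul}(W)$.
\end{itemize}
The forms $fU_{V_\sigma}$, with $f$ as above, span a subcomplex of $\Omega(\sigma)$ with zero differential. Its inclusion is an $S$-linear quasi-isomorphism by the Thom isomorphism. By the last two properties, (\ref{res}) holds as an identity of differential forms. So these subcomplexes form a subdiagram, and its total complex is $C_\chi(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
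Combine Lemma \ref{realpoints} with Propositions \ref{multiplier} and \ref{formal}.
\end{proof}

\subsection{Refinements of a fixed composition}

For $\rho=(d^1,\dots,d^n)$, let $I(\rho)\subseteq C_\chi(\Delta)$ be the subcomplex formed by the summands with $\sigma\supseteq\rho$. Let $\hat\rho$ be the refinement of $\rho$ that breaks each $d^s$ into its non-zero components at single vertices, in increasing order of the vertices.

\begin{prop}\label{star}
The inclusion $I(\hat\rho)\subseteq I(\rho)$ is a quasi-isomorphism. Both complexes have no cohomology in levels greater than $\sum_{s,i}\lceil d_i^s/2\rceil-1$.
\end{prop}

\begin{proof}
A refinement $\sigma$ of $\rho$ is a concatenation of compositions $\sigma_s$ of the $d^s$. We have $V_\sigma=V'\oplus\bigoplus_sV_{\sigma_s}$, where the $K_\rho$-module $V'$ of maps from later parts to earlier parts does not depend on $\sigma$. Write the character $\chi\cdot\det V'$ of $K_\rho$ as $\prod_s\chi_s$. Up to a shift of internal degree, we get
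\begin{equation}\label{tensor}
I(\rho)\cong\Big(\bigotimes_sC_{\chi_s}(\Delta_s)\Big)[-|\rho|],
\end{equation}
where $\Delta_s$ is the complex of compositions of $d^s$.

By (\ref{tensor}) it suffices to prove the first claim for $\rho=(d)$. We may assume that all $d_i>0$ and $N\geq2$. The quotient $I(\rho)/I(\hat\rho)$ is $C_\chi(\Gamma)$ for $\Gamma=\{\sigma:\sigma\not\supseteq\hat\rho\}$, so by Proposition \ref{formal} we must show that $Z(\Gamma)$ is negligible.

The $\xi$ whose type refines $\hat\rho$ are those for which every eigenvalue of $\xi_i$ exceeds every eigenvalue of $\xi_{i+1}$, for all $i$. They form a non-empty open convex set $\mathcal U\subset\p$. For $\xi\in\mathcal U$ the form (\ref{quad}) is positive definite, so $V_\xi=0$. Hence $Z(\Gamma)$ is the union of the closed set $\{0\}\times(\p\setminus\mathcal U)$ and its complement $Z(\Delta)\setminus(\{0\}\times\p)$.

The first set is negligible because $H^*_c(\mathcal U)\to H^*_c(\p)$ is an isomorphism. For the second, apply Proposition \ref{multiplier} with $\theta=0$. Then $X=\{0\}$, since some $q_\xi$ is definite. So $\{0\}\times\p\subseteq Z(\Delta)\subseteq E$, and both subsets have negligible complement in $E$. It follows that their difference is negligible.

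For the second claim apply (\ref{tensor}) to $\hat\rho$. It suffices to show that for a single vertex of dimension $k$, the complex $C_\chi(\Delta)$ has no cohomology in levels $\geq\lceil k/2\rceil$. Here $Z(\Delta)=\p$. By Proposition \ref{formal} and the Thom isomorphism, the total cohomology is a free module, possibly zero, over $S=H^*(BO(k))$.

A composition $\sigma$ of $k$ with more than $\lceil k/2\rceil$ parts has at least two odd parts. Then $\ell(\sigma)<\lfloor k/2\rfloor$, so $C_\chi(\sigma)$ is a torsion $S$-module. The cohomology in levels $\geq\lceil k/2\rceil$ is thus a torsion summand of a free module, and it vanishes.
\end{proof}

\section{Reduced words and the proof of Theorem \ref{thm1}}\label{words}

From now on $Q$ is complete, $\theta$ is generic and $\chi=o$. Let $G$ be the free product of $N$ groups of order two, with generators $1,\dots,N$. Each element has a unique reduced word, which has no equal adjacent letters. Let $g(\sigma)\in G$ be the element represented by $w(\sigma)$. It is non-trivial because some $d_i$ is odd. The number $\pi(\sigma)$ depends only on $g=g(\sigma)$, and we also write it $\pi(g)$.

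\begin{lem}\label{sector}
If the map (\ref{res}) is non-zero and $|\sigma|=|\rho|+1$, then $g(\sigma)=g(\rho)$.
\end{lem}

\begin{proof}
The composition $\sigma$ arises by splitting one part of $\rho$ as $(e',e'')$, and
$$V_\rho/V_\sigma=\bigoplus_{i<j}\Hom(\R^{e'_i},\R^{e''_j})^{m_{ij}}.$$
Suppose $e_i'$ and $e_j''$ are both odd for some $i<j$. Since $m_{ij}\geq1$, a maximal torus of $K_\sigma$ fixes a non-zero vector of this space, so its Euler class is zero.

Otherwise every letter of $w(e')$ is at least as large as every letter of $w(e'')$. The word $w(e')w(e'')$ is then decreasing, except that one letter may be repeated at the junction. Deleting the repeated pair gives $w(e'+e'')$.
\end{proof}

So we have splittings of complexes of $S$-modules $C=\bigoplus_gC_g$ and $I(\rho)=\bigoplus_gI(\rho)_g$.

For a word $w$ of length $|w|$, let $\alpha(w)$ count the adjacent pairs $xy$ with $x\leq y$, and let $\beta(w)$ count those with $x\geq y$. We identify $g$ with its reduced word. Then $\alpha(g)+\beta(g)=|g|-1$, and (\ref{pi}) becomes
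\begin{equation}\label{twoforms}
\pi(g)=\tfrac12(|d|-|g|)+\alpha(g)=\tfrac12(|d|+|g|)-1-\beta(g).
\end{equation}

\begin{lem}\label{count}
If $w$ represents $g$, then
$$\alpha(w)-\tfrac12|w|\geq\alpha(g)-\tfrac12|g|\qquad\text{and}\qquad\beta(w)-\tfrac12|w|\geq\beta(g)-\tfrac12|g|.$$
\end{lem}

\begin{proof}
It is enough to show that deleting a pair $xx$ lowers $\alpha$ by at least one, and $\beta$ is symmetric. The pair $xx$ itself is lost. If it stood between $y$ and $z$, the new pair $yz$ counts only when $y\leq z$. In that case $y\leq x$ or $x\leq z$, so a second pair was lost as well.
\end{proof}

\begin{prop}\label{concentration}
We have $H^i(C_g)=0$ unless $i=\pi(g)$.
\end{prop}

\begin{proof}
\emph{Vanishing for $i<\pi(g)$.} Let $\m\subset S$ be the ideal of elements of positive degree. By Lemma \ref{terms}, the local cohomology $H^q_\m(C_o(\sigma))$ vanishes for $q\neq\ell(\sigma)$. By Theorem \ref{thm3} the cohomology of $C_g$ is finite dimensional, hence $\m$-torsion. So the local hypercohomology of $C_g$ is its ordinary cohomology, and there is a spectral sequence
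$$H^q_\m(C^j_g)\Rightarrow H^{j+q}(C_g).$$
It therefore suffices to prove that $|\sigma|+\ell(\sigma)\geq\pi(g)$ whenever $g(\sigma)=g$.

The word $w=w(\sigma)$ is a concatenation of $|\sigma|+1$ strictly decreasing words, so $|\sigma|\geq\alpha(w)$. Also $\ell(\sigma)=\frac12(|d|-|w|)$. The inequality now follows from Lemma \ref{count} and (\ref{twoforms}).

\emph{Vanishing for $i>\pi(g)$.} Let $R_q$ be the direct sum of the $I(\rho)$, over all $\rho$ with $|\rho|=q$ whose vertices $e$ all satisfy $\theta(e)<0$. Thus $R_0=C_o(\Delta)$. Alternating sums of the inclusions give a sequence of complexes
\begin{equation}\label{resolution}
\cdots\to R_2\to R_1\to R_0\to C\to0.
\end{equation}
It is exact. Indeed, the copies of $C_o(\sigma)$ in $R_\bullet$ are indexed by the subsets of $\{e\in\sigma:\theta(e)<0\}$. They form the augmented chain complex of a simplex, which is exact unless this set is empty, that is, unless $\sigma\in\Delta^\theta$.

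The maps in (\ref{resolution}) respect the splitting over $G$. So if $H^i(C_g)\neq0$, then $H^{i+|\rho|}(I(\rho)_g)\neq0$ for some $\rho$. Put $\hat w=w(\hat\rho)$. The word of any refinement of $\hat\rho$ is obtained from $\hat w$ by inserting pairs of equal adjacent letters. By Proposition \ref{star}, $\hat w$ therefore represents $g$, and
\begin{equation}\label{upper}
i\leq\tfrac12(|d|+|\hat w|)-1-|\rho|.
\end{equation}
The word $\hat w$ is a concatenation of $|\rho|+1$ strictly increasing words, so $|\rho|\geq\beta(\hat w)$. Lemma \ref{count} and (\ref{twoforms}) give $i\leq\pi(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take the Euler characteristic of $C_g$ in each internal degree. By Proposition \ref{concentration},
$$P_t\big(H^{\pi(g)}(C_g)\big)=\sum_{\sigma\in\Delta^\theta,\ g(\sigma)=g}(-1)^{|\sigma|-\pi(g)}P_t(C_o(\sigma)).$$
By Theorem \ref{thm3}, this series enters $P_t(M^\tau)$ multiplied by $t^{\pi(g)-D}$. Sum over $g$ and apply Lemma \ref{terms}.
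\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{pontryagin}

If $\dim M^\tau$ is odd, then $M^\tau$ has Euler characteristic zero. It therefore has cohomology in odd degree, which Pontryagin classes cannot generate. So assume that $m$ is odd or $ab$ is even.

Call a word in the letters $1,2$ \emph{admissible} if
\begin{itemize}
\item for each letter $1$, the number of $2$'s to its left, times $m$, is congruent to $a-1$ mod $2$, and
\item for each letter $2$, the number of $1$'s to its right, times $m$, is congruent to $b-1$ mod $2$.
\end{itemize}
By Lemma \ref{terms}, $C_o(\sigma)\neq0$ if and only if $w(\sigma)$ is admissible. Deleting two equal adjacent letters preserves admissibility. In the words we consider, the numbers of $1$'s and $2$'s have the parities of $a$ and $b$.

If $m$ is even, then one of $a,b$ is even, and the corresponding letter never occurs in an admissible word. If $m$ is odd, an admissible word does not contain $121$ or $212$ as consecutive letters, and the words $21$, $112$ and $122$ are not admissible. In both cases the only possible reduced word is $g_0=1$, $2$ or $12$, according to the parities of $a$ and $b$. Hence $C=C_{g_0}$, and its cohomology lies in level
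$$\pi_0=\pi(g_0)=\tfrac12(|d|+|g_0|)-1.$$

We claim that $H^{\pi_0+|\rho|}(I(\rho))=0$ whenever $|\rho|\geq1$. Suppose not. By Proposition \ref{star} some refinement of $\hat\rho$ has an admissible word, so $\hat w=w(\hat\rho)$ is admissible. Inequality (\ref{upper}) with $i=\pi_0$ gives
$$2(|\rho|+1)-|\hat w|\leq2-|g_0|\leq1.$$
So every part of $\rho$ contributes the word $12$ to $\hat w$, except for at most one part, which contributes a single letter. As $\rho$ has at least two parts, both letters occur, and $m$ must be odd.

If two parts contribute $12$, then $\hat w$ contains $1212$, $12112$ or $12212$. Each of these contains $121$ or $212$. Otherwise $\hat w$ is one of $121$, $212$, $112$ and $122$. None of these words is admissible, which proves the claim.

By the claim and (\ref{resolution}), the map $H^{\pi_0}(R_0)\to H^{\pi_0}(C)$ is onto. Now $R_0=C_o(\Delta)$, and Propositions \ref{multiplier} and \ref{formal} with $\theta=0$ identify its cohomology with $H^*_K(\{0\})=S$. So $H^*(M^\tau)$ is a cyclic $S$-module generated in degree zero, and $S\to H^*(M^\tau)$ is onto. The ring $S=H^*(BO(a)\times BO(b))$ is generated by Pontryagin classes. These are rational, so the same conclusion holds over $\Q$.

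In particular the total Betti number of $M^\tau$ equals its Euler characteristic, which is the Lefschetz number of $\tau$. By statement (2) of the introduction, $\tau$ acts on $H^{2k}(M)$ by $(-1)^k$. The last assertion follows. \qed

\section{Betti numbers}\label{betti}

We evaluate Theorem \ref{thm1} for some Kronecker moduli spaces.

For $(a,b)=(1,2)$ only the compositions $((1,2))$ and $((1,0),(0,2))$ contribute. Their sum is $(1-t^{4\lfloor m/2\rfloor})/(1-t^4)$. This is the known Poincar\'e polynomial of the Grassmannian of planes in $\R^m$.

The first new family is $(a,b)=(2,3)$. Summing over chains in the set $\{(1,0),(1,1),(2,0),(2,1),(2,2)\}$ gives the following.

\begin{prop}
For $m\geq2$,
$$P_t(M(m;2,3)^\tau)=\begin{cases}\dfrac{(1-t^{2m})(1-t^{4m-4})}{(1-t^4)^2}&\text{if $m$ is even,}\\[3ex]
\dfrac{1-t^{2m+2}-2t^{4m-4}+t^{4m}+t^{6m-6}}{(1-t^4)^2}&\text{if $m$ is odd.}\end{cases}$$
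\end{prop}

The table lists three examples of even dimension. The last column gives the even Betti numbers of the complex moduli space. In each row their alternating sum is the total Betti number of $M^\tau$, as Theorem \ref{thm2} requires.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$(m;a,b)$ & $P_t(M^\tau)$ & $b_0,b_2,b_4,\dots$ of $M$\\
\hline
$(3;2,3)$ & $1+2t^4$ & $1,1,3,3,3,1,1$\\
$(4;2,3)$ & $1+2t^4+2t^8+t^{12}$ & $1,1,3,4,7,8,10,8,7,4,3,1,1$\\
$(3;3,4)$ & $1+2t^4+t^8$ & $1,1,3,5,8,10,12,10,8,5,3,1,1$\\
\hline
\end{tabular}
\end{center}

The reduced words matter when the dimension is odd. The manifold $M(4;3,5)^\tau$ has dimension $27$. The words $12$ and $21$ contribute, respectively,
$$1+2t^4+4t^8+5t^{12}+2t^{16}\qquad\text{and}\qquad2t^{11}+5t^{15}+4t^{19}+2t^{23}+t^{27}.$$
Their sum is the Poincar\'e polynomial, and Poincar\'e duality exchanges the two contributions.

\end{document}
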